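\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\DD}{\mathcal D}
\newcommand{\inv}{^{-1}}
\renewcommand{\bar}{\overline}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Crossed products of Cuntz-Li type]{Simplicity and pure infiniteness of crossed products of Cuntz-Li type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaliszewski, Landstad and Quigg attach a reduced crossed product to a semidirect product $N\rtimes H$ and a subgroup $M$ of $N$, and show under five hypotheses that it is simple and purely infinite. We determine, for arbitrary $M$, exactly when it is simple. Keeping only the hypothesis that the conjugates of $M$ intersect trivially, we show that a simple crossed product is purely infinite unless an explicit index condition holds, in which case it is stably finite. Neither topological freeness nor local contractivity is needed. The simplicity criterion and the dichotomy extend to all invariant algebras of weakly almost periodic functions on $N$.
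\end{abstract}
\maketitle

\section{Introduction}

In \cite{KLQ}, Kaliszewski, Landstad and Quigg study the ring $C^*$-algebras of Cuntz and Li \cite{CL} through a semidirect product $G=N\rtimes H$ and a nontrivial subgroup $M$ of $N$. The cosets of the groups $aMa\inv$, $a\in H$, generate a $C^*$-algebra $D\subseteq\ell^\infty(N)$ on which $G$ acts. Their main theorem \cite[Theorem~3.1]{KLQ} says that $D\rtimes_rG$ is simple and purely infinite provided that $M$ is normal in $N$, that its conjugates form a filter base, have trivial intersection and have finite quotients, and that $H$ acts effectively on $M$. These hypotheses make the action minimal, topologically free and locally contractive, so that \cite{AS,LS} apply.

This paper replaces those sufficient conditions by necessary and sufficient ones. For an arbitrary subgroup $M$, we prove that $D\rtimes_rG$ is simple if and only if the conjugates of $M$ form a filter base \emph{up to finite index} and one explicit group $K$ is $C^*$-simple. When the conjugates intersect trivially, $K$ consists of the elements of $H$ that centralize some finite intersection of them. In that case a simple crossed product is stably finite if
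\[
[M:M\cap aMa\inv]=[aMa\inv:M\cap aMa\inv]<\infty\quad\text{for all }a\in H,
\]
and purely infinite otherwise. Both statements are instances of a theorem that also covers every locally compact completion of $N$, totally disconnected or not.

Other extensions of the theorem of Cuntz and Li are found in \cite{Li,Sun,Sta,CV,BL}. The closest to ours is that of Bruce and Li \cite[Theorems~4.10 and~4.22]{BL}. For semigroups of injective endomorphisms, not all surjective, they characterize minimality of the associated groupoid and show that it implies pure infiniteness of the groupoid. They deduce pure infiniteness of the essential $C^*$-algebra in the topologically free case. Cuntz and Vershik \cite[Theorem~7.11]{CV} obtain an index criterion like the one above for a rational polymorphism of a compact abelian group. We assume neither topological freeness nor the presence of proper endomorphisms.

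Simplicity of general crossed products is characterized by confined subgroups in \cite{Kaw,KKLRU}. For minimal actions of countable groups on compact spaces it is equivalent to $C^*$-simplicity of a generic stabilizer, by work of Bray and Kennedy \cite{BK} and of Boldrini \cite{Bol} following \cite{Oz14,HK}. That criterion fails for uncountable groups \cite{BK}. Ours needs no countability and names the group to be tested.

In Section~\ref{action} we prove the general result, Theorem~\ref{main}. One step is that the minimal actions considered here have dynamical comparison whenever they have no invariant measure. For general minimal actions, comparison can fail \cite{BP}.

In Section~\ref{cosets} we return to a subgroup $M$ and derive the criteria stated above. In Section~\ref{full} we show that the regularity hypothesis of \cite[Section~4]{KLQ} holds exactly when $M$ and $H$ are amenable. This settles simplicity and pure infiniteness of the full crossed product for every $M$. Sections~\ref{fields} and~\ref{lamp} contain applications to global fields and to lamplighter groups.

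One case is not settled unconditionally. If the conjugates of $M$ do not intersect trivially, our proof of pure infiniteness of the reduced crossed product may need a weak comparison property of $C^*_r(K)$. It is available, for example, whenever $G$ is countable and linear; see Remark~\ref{open}.

\section{Preliminaries}

Fix a semidirect product $G=N\rtimes H$ of discrete groups, of any cardinality. It acts on the set $N$ by
\[
\beta_{xa}(y)=xaya\inv\qquad(x,y\in N,\ a\in H),
\]
and on $\ell^\infty(N)$ by $\alpha_g(f)=f\circ\beta_{g\inv}$. Let $D\ne\{0\}$ be an invariant $C^*$-subalgebra of $\ell^\infty(N)$, and put $A=D\rtimes_rG$. We regard $C^*_r(G)$ as a subalgebra of the multiplier algebra of $A$, and write $\tau$ for its canonical trace and $E:A\to D$ for the canonical faithful expectation.

Write $D=C_0(\Omega)$, and let $\omega\in\Omega$ be evaluation at $e$. Then $H$ fixes $\omega$, and $N\omega$ is dense in $\Omega$. Define
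\[
K=\{g\in G:g\text{ fixes some neighborhood of $\omega$ pointwise}\}.
\]
This is a normal subgroup of the stabilizer $G_\omega=N_\omega\rtimes H$. If $D$ separates the points of $N$, then $N_\omega=\{e\}$, and so $K\subseteq H$.

\begin{defn}
We call $D$ \emph{uniform} if for all $f\in D$ and $\epsilon>0$ there is a nonempty open set $O\subseteq\Omega$ such that $|f(nx)-f(ny)|\le\epsilon$ for all $n\in N$ and $x,y\in O$.
\end{defn}

This says that the action of $N$ is not sensitive. The next two lemmas are familiar in that context; see \cite{GM}.

\begin{lem}\label{wap}
If $D$ consists of weakly almost periodic functions on $N$, then $D$ is uniform.
\end{lem}

\begin{proof}
For $f\in D$, the weak closure $W$ of $\{\alpha_n(f):n\in N\}$ is a weakly compact subset of $D$. Evaluation $\Omega\times W\to\C$ is separately continuous. Since $\Omega$ is locally compact and $W$ is compact, Namioka's theorem \cite{Nam} gives $x\in\Omega$ such that evaluation is jointly continuous at each point of $\{x\}\times W$. By compactness of $W$, a small neighborhood $O$ of $x$ is as required.
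\end{proof}

Let $\DD$ be the upward-directed family of pseudometrics
\[
d_F(x,y)=\sup_{n\in N}\max_{f\in F}|f(nx)-f(ny)|
\]
on $\Omega$, where $F\subseteq D$ is finite and nonempty. They are $N$-invariant and lower semicontinuous. Put $B_d(x,r)=\{y:d(x,y)<r\}$.

\begin{lem}\label{balls}
If $D$ is uniform and $Nx$ is dense, then the balls $B_d(x,r)$, for $d\in\DD$ and $r>0$, form a neighborhood base at $x$.
\end{lem}

\begin{proof}
Given $f$ and $\epsilon<r$, choose $O$ as in the definition and $n\in N$ with $nx\in O$. Then $x\in n\inv O\subseteq B_{d_{\{f\}}}(x,r)$. Taking finite intersections, we see that every ball about $x$ is a neighborhood of $x$. Conversely, if $f(x)=1$ and $f$ vanishes outside a given neighborhood, then that neighborhood contains $B_{d_{\{f\}}}(x,1)$.
\end{proof}

For $P\subseteq\Omega$ compact and $O\subseteq\Omega$ open, write $P\prec O$ if $P$ is covered by finitely many compact sets $P_j$ that have pairwise disjoint translates $g_jP_j\subseteq O$, with $g_j\in G$. The $P_j$ can be enlarged to open sets with the same properties, so this is the subequivalence of \cite{Kerr}.

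For positive elements, $c\precsim a$ means that $c$ is a limit of elements $v^*av$. This holds if $c\le a$. A $C^*$-algebra of dimension greater than one is simple and purely infinite if and only if $c\precsim a$ for all nonzero positive $a,c$ \cite[Proposition~4.1.1]{Ror}. We call a simple $C^*$-algebra \emph{stably finite} if its stabilization has no infinite projection. A group $L$ is \emph{$C^*$-simple} if $C^*_r(L)$ is simple; this includes the trivial group.

In a unital $C^*$-algebra, $1\precsim c_1\oplus\dots\oplus c_k$ if and only if $\sum x_i^*c_ix_i\ge1$ for some $x_1,\dots,x_k$. We will refer to the following consequence of the corona factorization property \cite{OPR}:
\begin{itemize}
\item[(CF)] if $m\ge1$, and $c_1,c_2,\dots$ are positive elements with $1\precsim c_i\otimes1_m$ for every $i$, then $1\precsim c_1\oplus\dots\oplus c_k$ for some $k$.
\end{itemize}

\section{The affine action}\label{action}

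Throughout this section $D$ is uniform. A \emph{measure} always means a nonzero Radon measure.

\begin{thm}\label{main}
Let $D$ be uniform and let $A=D\rtimes_rG$.
\begin{enumerate}
\item $A$ is simple if and only if $G$ acts minimally on $\Omega$ and $K$ is $C^*$-simple.
\item Suppose that $A$ is simple and that $D$ separates the points of $N$. Then $A$ is stably finite if $\Omega$ carries a $G$-invariant measure, and purely infinite otherwise.
\item In \textup{(2)}, separation of points can be replaced by either of the assumptions that $K\cap N=\{e\}$ or that $C^*_r(K)$ satisfies \textup{(CF)}.
\end{enumerate}
\end{thm}

The proof has three parts. We first compare subsets of $\Omega$, then compare elements of $A$ with elements of $D$, and finally show that the condition on $K$ is necessary.

\subsection*{Comparison}

\begin{prop}\label{comparison}
Suppose that $G$ acts minimally on $\Omega$ and preserves no measure. Then $\Omega$ has no isolated points, and $P\prec O$ for every compact set $P$ and every nonempty open set $O$.
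\end{prop}

\begin{lem}\label{Nminimal}
Suppose that $G$ acts minimally, and that $P\not\prec O$ for some compact $P$ and nonempty open $O$. Then $N$ acts minimally.
\end{lem}

\begin{proof}
After translating $O$, we may assume that $B_{d_0}(\omega,2r)\subseteq O$ for some $d_0\in\DD$ and $r>0$. Let $V$ be the interior of $B_{d_0}(\omega,r)$.

Fix $d\ge d_0$ in $\DD$, a number $0<\delta<r$, and a compact neighborhood $W\subseteq B_d(\omega,\delta)$ of $\omega$. By minimality, $P$ is covered by finitely many $G$-translates of $W$, say $k$ of them. If $V$ contained $k$ points $n_i\omega$ at mutual $d$-distance at least $2\delta$, the sets $n_iW$ would be disjoint subsets of $O$, and we would have $P\prec O$. So $V\cap N\omega$ has a finite maximal family of points $n_i\omega$ at mutual distance at least $2\delta$. The closed sets $\{x:d(x,n_i\omega)\le2\delta\}$ cover $V\cap N\omega$, and hence cover $V$.

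Thus for each $x\in V$ some point of $Nx$ is within $d$-distance $2\delta$ of $\omega$. Since $d$ and $\delta$ were arbitrary, $\omega\in\bar{Nx}$ by Lemma~\ref{balls}, so $Nx$ is dense. Because $N$ is normal, the set of points with dense $N$-orbit is $G$-invariant. It therefore contains $GV=\Omega$.
\end{proof}

The next lemma is the usual Arzel\`a-Ascoli construction, carried out on a piece of $\Omega$ where it yields a locally compact group.

\begin{lem}\label{homogeneous}
Suppose that $N$ acts minimally. There are a clopen set $Y\ni\omega$, whose distinct $N$-translates partition $\Omega$, and a locally compact group $\Sigma$ acting continuously on $Y$, such that:
\begin{enumerate}
\item $\Gamma=\{n|_Y:n\in N,\ nY=Y\}$ is a dense subgroup of $\Sigma$;
\item $\Sigma_\omega$ is compact, and the orbit map $\Sigma/\Sigma_\omega\to Y$ is a homeomorphism.
\end{enumerate}
Moreover, $\Omega$ has an $N$-invariant measure $\mu$, unique up to a scalar.
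\end{lem}

\begin{proof}
By Lemma~\ref{balls}, the members of $\DD$ are continuous and define the topology. Choose $d_0$ and $r$ with $B_{d_0}(\omega,3r)$ relatively compact. Each $d_0$-ball of radius $2r$ lies in an $N$-translate of this ball. A relatively compact set is covered by finitely many balls of radius $r$, so its $r$-neighborhood is again relatively compact.

Let $Y_k$ be the set of points that can be reached from $\omega$ in $k$ steps of $d_0$-length less than $r$. For $k\ge1$ it is open and relatively compact. The union $Y=\bigcup_kY_k$ is one class of an $N$-invariant equivalence relation with open classes. So $Y$ is clopen and its translates partition $\Omega$.

Let $I$ be the group of bijections of $Y$ preserving every $d\in\DD$, with the topology of pointwise convergence. The relations
\[
d(gx,hy)\le d(x,y)+d(gy,hy),\qquad d(g\inv hy,y)=d(hy,gy)
\]
show that $I$ is a topological group acting continuously. If $g\omega\in Y_k$, then $g^{\pm1}Y_j\subseteq Y_{j+k}$ for all $j$. By Tychonoff's theorem, any net $(g_i)$ with $g_i\omega\in Y_k$ has a subnet along which $g_i$ and $g_i\inv$ converge pointwise, to $g$ and $h$ say. These maps preserve each $d$, and
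\[
d(ghx,x)=\lim d(g_ihx,x)=\lim d(hx,g_i\inv x)=0.
\]
Likewise $hgx=x$, so $g\in I$. Hence the map $g\mapsto g\omega$ is proper, and $I$ is locally compact.

Let $\Sigma$ be the closure of $\Gamma$ in $I$. The orbit map $\Sigma\to Y$ is closed, and its image contains the dense set $Y\cap N\omega$. This proves (2).

Restriction identifies the $N$-invariant measures on $\Omega$ with the $\Gamma$-invariant measures on $Y$, and by continuity these are $\Sigma$-invariant. As $\Sigma_\omega$ is compact, there is exactly one such measure up to a scalar.
\end{proof}

\begin{lem}\label{vitali}
Suppose that $N$ acts minimally. If $P$ is compact, $O$ is open, and $\mu(P)<\mu(O)$, then $P\prec O$.
\end{lem}

\begin{proof}
By the Gleason-Yamabe theorem \cite[Section~4.6]{MZ}, $\Sigma$ has an open subgroup $\Sigma'$ in which every identity neighborhood contains a compact normal subgroup $R$ with $\Sigma'/R$ a Lie group. The orbit $Y'=\Sigma'\omega$ is clopen in $\Omega$.

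We may assume that $O$ is relatively compact. Cover $P\cup\bar O$ by translates $n_1Y',\dots,n_kY'$. Send a point $x$ of their union to $(n_i\inv x,i)$, where $i$ is least with $x\in n_iY'$. This identifies $P$ and $O$ with a compact and an open subset of $Y'\times\{1,\dots,k\}$, without changing their measures.

It suffices to find finitely many compact sets $P_j$ covering $P$ and pairwise disjoint compact sets $Q_j\subseteq O$, each inside one copy of $Y'$, such that $Q_j$ is a $\Sigma'$-translate of $P_j$ when the copies are identified. Indeed, the translating elements can then be moved slightly into the dense subgroup $\Gamma\cap\Sigma'$, keeping the images disjoint and inside $O$.

Choose a compact $Q\subseteq O$ with $\mu(P)<\mu(Q)$, and then $R$ so small that $RQ\subseteq O$ and $\mu(RP)<\mu(Q)$. Replace $P$ by $RP$, and $O$ by the open set $\{x:Rx\subseteq O\}$. We may now work in $k$ copies of $Z=R\backslash Y'$. This is a homogeneous space of a Lie group with compact stabilizers. So it has an invariant Riemannian metric, and the image of $\mu$ is a multiple of the Riemannian volume. Distinct components are put at infinite distance.

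All closed balls of radius $\rho$ in $Z$ are translates of each other. Let $v(\rho)$ be their measure. There is $\kappa\ge1$ such that, for small $\rho$, these balls are compact, their bounding spheres are null, and $v(2\rho)\le\kappa v(\rho)$. We use two standard covering estimates, each valid for all sufficiently small $\rho$.
\begin{enumerate}
\item[(a)] An open set $S$ of finite measure contains at least $\mu(S)/(2\kappa v(\rho))$ disjoint closed $\rho$-balls.
\item[(b)] A compact set $T$ with $\mu(T)<t$ is covered by at most $\kappa t/v(\rho)$ closed $\rho$-balls.
\end{enumerate}
For (a), take a compact subset of $S$ of at least half the measure, and in it a maximal family of points at mutual distance greater than $2\rho$. The closed $2\rho$-balls about these points cover that subset. For (b), take a maximal family in $T$ at mutual distance greater than $\rho$. The $\rho/2$-balls about these points are disjoint and lie in a neighborhood of $T$ of measure less than $t$.

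Choose an open $S_0\supseteq P$ with $\eta=\mu(O)-\mu(S_0)>0$, and put $O_0=O$. Given open sets $S_j$ and $O_j$ with $\mu(O_j)-\mu(S_j)=\eta$, choose $\rho$ small and use (a) to remove $\lceil\mu(S_j)/(2\kappa v(\rho))\rceil$ disjoint closed $\rho$-balls from each. The remaining open sets satisfy
\[
\mu(O_{j+1})-\mu(S_{j+1})=\eta,\qquad \mu(S_{j+1})\le\Bigl(1-\frac1{2\kappa}\Bigr)\mu(S_j).
\]
Stop when $\mu(S_j)<t:=\eta/(2\kappa^2)$.

Let $T$ be the complement in $P$ of the interiors of all balls removed from $S_0$. It is compact, and $\mu(T)<t$. For small $\rho$, (b) covers $T$ by at most $\eta/(2\kappa v(\rho))$ closed $\rho$-balls, while (a) finds at least that many disjoint ones in $O_j$. Together with the balls already removed, these give the required sets $P_j$ and $Q_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{comparison}]
If one point were isolated, then by minimality all points would be, and counting measure would be invariant.

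Suppose that $P\not\prec O$. By Lemma~\ref{Nminimal}, $N$ acts minimally, so Lemma~\ref{homogeneous} provides a measure $\mu$, and $\mu(O)>0$. By uniqueness of $\mu$ and normality of $N$, there is a homomorphism $\Delta:H\to(0,\infty)$ such that each $a\in H$ scales $\mu$ by $\Delta(a)$. It is nontrivial because $\mu$ is not $G$-invariant. Hence $\mu(aP)<\mu(O)$ for some $a\in H$. Lemma~\ref{vitali} gives $aP\prec O$, so $P\prec O$, a contradiction.
\end{proof}

\subsection*{Localization}

For a topologically free action, a positive element of $A$ can be compressed to approximately an element of $D$. In general, coefficients from $K$ remain. We say that $b\in\C[G]$ \emph{fixes} an open set $V$ if each element of its support fixes $V$ pointwise. In that case $b$ commutes with $C_c(V)$.

\begin{lem}\label{local}
Let $a\in A$ be positive and nonzero. After replacing $a$ by an $N$-conjugate, there are an open neighborhood $V$ of $\omega$ and a self-adjoint $b\in\C[K]$ fixing $V$ such that $\tau(b)>0$ and
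\[
\psi a\psi\ge\psi b\psi\quad\text{for all }\psi\in C_c(V)_+.
\]
\end{lem}

\begin{proof}
We may assume $\|E(a)\|=1$. Put $\epsilon=1/8$, and choose a self-adjoint finite sum $a_0=\sum_{g\in F}f_gg$, with $e\in F$, such that $\|a-a_0\|<\epsilon$. The boundaries of the fixed-point sets of the elements of $F$ are closed and nowhere dense. So some point of $N\omega$ avoids all of them and lies in $\{E(a)>1/2\}$. Conjugating $a$ and $a_0$, we may take this point to be $\omega$.

Now each $g\in F$ either lies in $K$ or moves $\omega$. Choose $V$ so that $gV\cap V=\emptyset$ for $g\in F\setminus K$, while each $g\in F\cap K$ fixes $V$ pointwise and satisfies $|f_g-f_g(\omega)|\le\epsilon/|F|$ on $V$. The element $b_0=\sum_{g\in F\cap K}f_g(\omega)g$ is self-adjoint, and
\[
\psi a\psi\ge\psi(a_0-\epsilon)\psi
=\psi\Bigl(\sum_{g\in F\cap K}f_gg-\epsilon\Bigr)\psi
\ge\psi(b_0-2\epsilon)\psi.
\]
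Take $b=b_0-2\epsilon$. Then $\tau(b)>1/2-3\epsilon>0$.
\end{proof}

For compact spaces, the first assertion below goes back to Ozawa \cite[Theorem~14]{Oz14}. The last paragraph of the proof is the standard passage from dynamical comparison to Cuntz comparison, as in \cite{Kerr,Ma}.

\begin{prop}\label{sufficient}
Suppose that $G$ acts minimally and that $K$ is $C^*$-simple. Then $A$ is simple. If in addition $G$ preserves no measure, and either $K\cap N=\{e\}$ or $C^*_r(K)$ satisfies \textup{(CF)}, then $A$ is purely infinite.
\end{prop}

\begin{proof}
Take $a$, $V$ and $b$ as in Lemma~\ref{local}. The positive part $b_+$ is nonzero, so $\sum_{j=1}^mx_j^*b_+x_j\ge2$ for some $x_j\in C^*_r(K)$. Since $b_+=\lim_lb_+^{1/l}\,b\,b_+^{1/l}$, each $x^*b_+x$ is a limit of elements $y^*by$ with $y\in\C[K]$. Hence there are $y_1,\dots,y_m\in\C[K]$ with
\begin{equation}\label{fullb}
\sum_{j=1}^my_j^*by_j\ge1.
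\end{equation}
Shrink $V$ so that every $y_j$ fixes it. For nonzero $\psi\in C_c(V)_+$ we get $\sum_jy_j^*\psi a\psi y_j\ge\psi^2$. Thus the ideal generated by $a$ meets $D$ nontrivially. By minimality it contains $D$, so it is all of $A$.

Now make the additional assumptions. We will place the $m$ terms of \eqref{fullb} at different points of $V$. Since $\Omega$ has no isolated points, there are $n_1,n_2,\dots\in N$ such that the points $n_i\omega$ are distinct and lie in $V$. If $s\in G$ fixes $V$ pointwise, then
\[
n_i\inv sn_i\in K\qquad\text{and}\qquad n_i\inv sn_is\inv\in K\cap N.
\]
In particular $b_i=n_i\inv bn_i$ lies in $\C[K]$. We claim that there are $z_1,\dots,z_k\in\C[K]$ with
\begin{equation}\label{fullbi}
\sum_{i=1}^kz_i^*b_iz_i\ge1.
\end{equation}
If $K\cap N=\{e\}$, then $b_i=b$, and this is \eqref{fullb}. Otherwise, conjugating \eqref{fullb} by $n_i$ shows that $1\precsim(b_i)_+\otimes1_m$ in $C^*_r(K)$. Then (CF), followed by the approximation used for \eqref{fullb}, gives \eqref{fullbi}.

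Choose an open neighborhood $W$ of $\omega$, fixed by all the $z_i$, such that $n_1W,\dots,n_kW$ are disjoint subsets of $V$. Take a nonzero $\varphi\in C_c(W)_+$ and put
\[
v=\sum_{i=1}^kn_iz_i\varphi=\sum_{i=1}^k\alpha_{n_i}(\varphi)n_iz_i.
\]
The functions $\alpha_{n_i}(\varphi)$ are pairwise orthogonal and commute with $b$, and $\psi v=v$ for a suitable $\psi\in C_c(V)_+$. Therefore
\[
v^*av\ge v^*bv=\varphi\Bigl(\sum_{i=1}^kz_i^*b_iz_i\Bigr)\varphi\ge\varphi^2,
\]
and so $\varphi^2\precsim a$.

Let $f\in C_c(\Omega)_+$. By Proposition~\ref{comparison} and a partition of unity, $f$ is a finite sum of functions $f_j\in C_c(\Omega)_+$ with translates $\alpha_{g_j}(f_j)$ whose supports are disjoint subsets of $\{\varphi>0\}$. For $w=\sum_jg_jf_j^{1/2}$ we have $w^*\varphi^2w\ge\delta f$ with some $\delta>0$. Hence $f\precsim a$. Any $c\in A_+$ is a limit of elements $f^{1/2}cf^{1/2}\le\|c\|f$, so $c\precsim a$. Thus $A$ is purely infinite.
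\end{proof}

\subsection*{The group $K$}

For a discrete group $L$, let $\partial L$ be its Furstenberg boundary, that is, its universal minimal strongly proximal compact space. We use the following results from \cite{KK,BKKO}.
\begin{itemize}
\item The point stabilizers of $\partial L$ are amenable, and each element of $L$ has a clopen fixed-point set.
\item $L$ is $C^*$-simple if and only if it acts freely on $\partial L$. In that case it has no nontrivial amenable normal subgroup.
\item If $L'$ is normal in $L$, the action of $L'$ on $\partial L'$ extends to $L$. Hence there is a continuous $L$-equivariant surjection $\partial L\to\partial L'$.
\item If $L'$ is normal in $L$, then $L$ is $C^*$-simple if and only if both $L'$ and its centralizer in $L$ are \cite[Theorem~1.4]{BKKO}.
\end{itemize}

Let $\pi_L$ be the permutation representation on $\ell^2(\partial L)$. It extends to $C^*_r(L)$ because the stabilizers are amenable. Put $|b|_L=\|\pi_L(b)\|$ for $b\in\C[L]$. This seminorm is preserved by isomorphisms of groups; the canonical nature of the boundary stabilizers is used in a related way in \cite{LBMB,BK}. Part (1) of the next lemma is essentially contained in \cite[Section~3]{BKKO}.

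\begin{lem}\label{seminorm}
\begin{enumerate}
\item If $|b|_L=\|b\|$ for all $b\in\C[L]$, then $L$ is $C^*$-simple.
\item If $L'$ is normal in $L$, then $|b|_{L'}=|b|_L$ for all $b\in\C[L']$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\pi_L$ is faithful on $C^*_r(L)$, there is a state $\phi$ on $\mathcal B(\ell^2(\partial L))$ with $\phi\circ\pi_L=\tau$. Suppose that some $s\ne e$ has a nonempty fixed-point set $O$. By minimality and strong proximality, after conjugating $\phi$ by an element of $L$ we have $\phi(\chi_O)>1/2$. But $\operatorname{Re}\pi_L(s)\ge2\chi_O-1$, which contradicts $\tau(s)=0$.

(2) Let $q:\partial L\to\partial L'$ be the equivariant surjection. Consider the probability measures on $\partial L$ that are supported on a single fiber $q\inv(y)$ and are invariant under $L'_y$. They form a nonempty set, since $L'_y$ is amenable. This set is $L$-invariant by normality. It is closed because each element of $L'_y$ fixes a neighborhood of $y$.

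By minimality and strong proximality, this set contains every point mass. So $L'_z=L'_{q(z)}$ for all $z\in\partial L$. Thus $\pi_L|_{L'}$ and $\pi_{L'}$ are direct sums of the same quasi-regular representations, apart from multiplicities.
\end{proof}

\begin{lem}\label{induce}
Suppose that $A$ is simple, and let $L$ be a subgroup of $G_\omega$ normalized by $H$. Assume that for each $b\in\C[L]$ there is an open neighborhood $V$ of $\omega$ such that
\[
n\inv bn\in\C[L]\quad\text{and}\quad|n\inv bn|_L=|b|_L
\]
whenever $n\in N$ and $n\omega\in V$. Then $L$ is $C^*$-simple.
\end{lem}

\begin{proof}
Compress the regular representation of $A$ on $\ell^2(G)$ associated with $\omega$ to the subspace $\ell^2(L)$. This gives a completely positive contraction $\Phi:A\to C^*_r(L)$ with $\Phi(fg)=f(\omega)g$ for $g\in L$, and $\Phi(fg)=0$ otherwise.

The representation of $G$ induced from $\pi_L$ acts on $\bigoplus_{gL\in G/L}g\otimes\ell^2(\partial L)$. Letting $f\in D$ act on the summand at $gL$ as the scalar $f(g\omega)$, we obtain a representation $\Pi$ of the full crossed product. The summand at $L$ is cyclic, and the compression to it is $\pi_L\circ\Phi$. Hence $\Pi$ factors through $A$, on which it is isometric by simplicity.

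Given $b$ and $V$, take $\varphi\in C_c(V)$ with $0\le\varphi\le1=\varphi(\omega)$. The operator $\Pi(b\varphi)$ vanishes on the summand at $gL$ unless $g\omega\in V$. If $g=na$ and $g\omega=n\omega\in V$, it preserves that summand and acts there as $\varphi(g\omega)\pi_L(a\inv n\inv bna)$. Since $a$ induces an automorphism of $L$, this has norm at most $|b|_L$. Thus
\[
\|b\|=\|\Phi(b\varphi)\|\le\|\Pi(b\varphi)\|\le|b|_L,
\]
and Lemma~\ref{seminorm}(1) applies.
\end{proof}

\begin{prop}\label{necessary}
If $A$ is simple, then $K$ is $C^*$-simple.
\end{prop}

\begin{proof}
Let $L=K\cap N$, and let $C$ be the centralizer of $L$ in $K$. Both groups are normalized by $H$. It suffices to show that both are $C^*$-simple.

Let $L_d(x,r)$ be the group of elements of $N$ that fix $B_d(x,r)$ pointwise. Since $nL_d(x,r)n\inv=L_d(nx,r)$, it is a normal subgroup of $N_x$. By Lemma~\ref{balls}, $L$ is the directed union of its normal subgroups $L_d(\omega,r)$.

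Suppose that $d(n\omega,\omega)<r$, and put $x=n\inv\omega$. Then
\begin{equation}\label{nested}
x\in B_d(\omega,r)\subseteq B_d(x,2r).
\end{equation}
So $L_d(x,2r)\subseteq L_d(\omega,r)\subseteq N_x$, and therefore
\[
n\inv L_d(\omega,2r)n=L_d(x,2r)\trianglelefteq L_d(\omega,r)\trianglelefteq L.
\]
For $b$ supported in $L_d(\omega,2r)$, Lemma~\ref{seminorm}(2) now gives
\[
|n\inv bn|_L=|n\inv bn|_{L_d(x,2r)}=|b|_{L_d(\omega,2r)}=|b|_L.
\]
By Lemma~\ref{induce}, $L$ is $C^*$-simple.

Next let $s\in C$. Choose $d$ and $r$ such that $s$ fixes $B_d(\omega,2r)$ pointwise, and take $n$ and $x$ as above. By \eqref{nested}, the commutator $c=n\inv sns\inv\in N$ lies in $L_d(\omega,r)$. The ball $B_d(\omega,r)$ contains a ball about $x$, so $nL_d(\omega,r)n\inv\subseteq L$. Hence both $s$ and $n\inv sn$ centralize $L_d(\omega,r)$.

It follows that $c$ lies in the center of $L_d(\omega,r)$. This center is an abelian normal subgroup of $L$, so $c=e$. Thus each element of $\C[C]$ commutes with all $n$ for which $n\omega$ is close enough to $\omega$. By Lemma~\ref{induce}, $C$ is $C^*$-simple.
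\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A nontrivial invariant open subset of $\Omega$ gives a nontrivial ideal of $A$. Together with Propositions~\ref{sufficient} and~\ref{necessary}, this proves (1).

Suppose that $A$ is simple. An invariant measure $\mu$ has full support, so $\mu\circ E$ is a faithful, densely defined, lower semicontinuous trace. Its extension to the stabilization is finite on projections, so $A$ is stably finite. If there is no invariant measure, Proposition~\ref{sufficient} gives pure infiniteness under either assumption in (3). Finally, separation of points implies $K\cap N=\{e\}$.
\end{proof}

\begin{rem}\label{open}
We do not know whether the assumptions in (3) can be removed. If $C^*_r(K)$ has strict comparison with respect to $\tau$, then (CF) holds with $k=m+1$, since each $c_i$ has rank at least $1/m$. Selflessness implies strict comparison \cite[Theorem~3.1]{Rob}, and it is known for nontrivial countable $C^*$-simple groups that are linear \cite{Vig} or acylindrically hyperbolic \cite{Oz25}. In particular the dichotomy needs no extra assumption when $G$ is countable and linear. Any counterexample would produce a $C^*$-simple group whose reduced $C^*$-algebra lacks strict comparison. Whether such a group exists is an open problem; see \cite{Vig}.
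\end{rem}

\section{Cosets of a subgroup}\label{cosets}

Let $M$ be any subgroup of $N$. Put $\UU=\{aMa\inv:a\in H\}$, let $\VV$ be the family of finite intersections of members of $\UU$, and let $M_\infty=\bigcap\UU$. In this section and the next,
\[
D=C^*(\chi_{xU}:x\in N,\ U\in\UU)\subseteq\ell^\infty(N).
\]
Each generator is a coefficient of a quasi-regular representation of $N$, and hence is weakly almost periodic. So $D$ is uniform by Lemma~\ref{wap}.

The functions $\chi_{xV}$ with $V\in\VV$ span a dense $*$-subalgebra $D_0$. It is a union of finite-dimensional subalgebras, so it consists of all locally constant, compactly supported functions on $\Omega$. Write $\bar V$ for the support of $\chi_V$ in $\Omega$, a compact open set in which $V\omega$ is dense. Each element of $D_0$ is constant on the left cosets of some $V\in\VV$. Therefore the sets $\bar V$ form a neighborhood base at $\omega$. Since $N_\omega=M_\infty$, we obtain
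\begin{equation}\label{Kformula}
K=\bigcup_{V\in\VV}\{g\in G:\beta_g(v)\in vM_\infty\text{ for all }v\in V\}.
\end{equation}
If $M_\infty=\{e\}$, this is the union of the centralizers $C_H(V)$.

\begin{thm}\label{subgroup}
The algebra $D\rtimes_rG$ is simple if and only if the group \eqref{Kformula} is $C^*$-simple and
\begin{equation}\label{virtual}
\text{for all $U_1,U_2\in\UU$, some $U\in\UU$ has $[U:U\cap U_1\cap U_2]<\infty$.}
\end{equation}
Suppose that it is simple, and that $M_\infty=\{e\}$ or one of the assumptions in Theorem~\textup{\ref{main}(3)} holds. Then it is stably finite if
\begin{equation}\label{index}
[M:M\cap U]=[U:M\cap U]<\infty\quad\text{for all }U\in\UU,
\end{equation}
and purely infinite otherwise.
\end{thm}

\begin{proof}
By Theorem~\ref{main}, we only need to identify \eqref{virtual} with minimality and then \eqref{index} with the existence of an invariant measure. The first identification is the analogue of \cite[Theorem~4.10]{BL}.

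Every nonempty open set contains a translate of some $\bar V$, and $\Omega=G\bar M$. So the action is minimal if and only if, for each $V\in\VV$, the group $M$ is covered by finitely many cosets $x_ia_iVa_i\inv$. By Neumann's lemma \cite{Neu}, when a group is covered by finitely many cosets of subgroups, one of those subgroups has finite index. Hence the condition says that $[M:M\cap aVa\inv]<\infty$ for some $a\in H$, or equivalently that $[U:U\cap V]<\infty$ for some $U\in\UU$. Containment up to finite index is transitive, so by induction it is enough to check this for $V=U_1\cap U_2$.

Now let the action be minimal. If $\mu$ is an invariant measure, then $0<\mu(\bar V)<\infty$ for all $V\in\VV$. Counting cosets shows that both indices in \eqref{index} are finite and equal to $\mu(\bar M)/\mu(\bar{M\cap U})$.

Conversely, assume \eqref{index}. Then all members of $\VV$ are commensurable. The numbers $m(V)=[V:V\cap M]/[M:V\cap M]$ satisfy $m(V)=[V:W]\,m(W)$ whenever $W\subseteq V$. So $m(aVa\inv)/m(V)$ does not depend on $V$, and taking $V=M$ shows that it is $1$. For $f\in D_0$ constant on the left cosets of $V$, put
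\[
\mu(f)=m(V)\sum_{xV\in N/V}f(x).
\]
This finite sum does not depend on $V$. It defines a nonzero positive $G$-invariant functional on $D_0$, and hence an invariant measure.
\end{proof}

Under the standing assumptions of \cite{KLQ} the answer is shorter. Normality of $M$ and finiteness of the quotients play no role.

\begin{cor}\label{standing}
Suppose that $M\ne\{e\}$ and that $\UU$ is a filter base with trivial intersection. The following are equivalent:
\begin{enumerate}
\item $D\rtimes_rG$ is simple;
\item $D\rtimes_rG$ is simple and purely infinite;
\item $\bigcup_{U\in\UU}C_H(U)$ is a $C^*$-simple group.
\end{enumerate}
\end{cor}

\begin{proof}
Condition \eqref{virtual} is clear, and the group in (3) is $K$. Some $U'\in\UU$ does not contain $M$, and any $U\in\UU$ inside $M\cap U'$ violates \eqref{index}.
\end{proof}

The group in (3) is trivial exactly when $H$ acts effectively on $M$, which is the hypothesis of \cite[Theorem~3.1]{KLQ}.

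\section{Full crossed products}\label{full}

The universal algebras in \cite{KLQ} are corners of the full crossed product $D\rtimes G$, whose simplicity is obtained there by assuming that it coincides with $D\rtimes_rG$. We determine when this happens. Related amenability criteria for semigroups of endomorphisms appear in \cite{BL}. The subgroup $M$ is still arbitrary.

\begin{thm}\label{regular}
The following are equivalent:
\begin{enumerate}
\item $M$ and $H$ are amenable;
\item $D\rtimes_rG$ is nuclear;
\item the quotient map $D\rtimes G\to D\rtimes_rG$ is injective.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). For $U\in\UU$, the $N$-invariant ideal $I_U=\bigoplus_{xU\in N/U}\chi_{xU}D$ is induced from the $U$-algebra $\chi_UD$. By Green's imprimitivity theorem, $I_U\rtimes N$ is Morita equivalent to the nuclear algebra $\chi_UD\rtimes U$. The ideals $I_U\rtimes N$ have dense sum in $D\rtimes N$, which is therefore nuclear. Since $H$ is amenable, $D\rtimes G=(D\rtimes N)\rtimes H$ is nuclear, and (2) follows.

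By \cite{AD}, nuclearity of the reduced crossed product implies amenability of the action, and this implies (3).

Assume (3). Then the unitary part of every nondegenerate covariant representation extends to $C^*_r(G)$. So any subgroup that fixes a nonzero vector in such a representation is amenable. The group $H$ fixes $\delta_e$ in the natural representation on $\ell^2(N)$.

For $M$, apply the invariant mean on its weakly almost periodic functions to the restrictions $f|_M$, $f\in D$. This gives an $M$-invariant state on $D$. Its GNS representation is a covariant representation of $(D,M)$ with a fixed unit vector. Inducing it to $(D,G)$ preserves this vector, so $M$ is amenable.
\end{proof}

\begin{cor}
The full crossed product $D\rtimes G$ is simple if and only if $M$ and $H$ are amenable, $K=\{e\}$, and \eqref{virtual} holds. It is then stably finite if \eqref{index} holds, and purely infinite otherwise.
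\end{cor}

\begin{proof}
The full crossed product is simple exactly when it equals the reduced one and the latter is simple. If $M$ and $H$ are amenable, so is $K\subseteq M_\infty\rtimes H$, and then $K$ is $C^*$-simple only if it is trivial. Apply Theorems~\ref{subgroup} and~\ref{regular}.
\end{proof}

\section{Global fields}\label{fields}

Suppose that $N$ is a dense subgroup of a locally compact group $X$, and that the action of $H$ extends to an action by topological automorphisms of $X$. Functions in $C_0(X)$ are uniformly continuous, so $D=C_0(X)|_N$ is uniform. It separates points, $N$ acts minimally on $\Omega=X$, and the $N$-invariant measures are the left Haar measures. Theorem~\ref{main} therefore gives the following.

\begin{cor}\label{lc}
The algebra $C_0(X)\rtimes_rG$ is simple if and only if the elements of $H$ that act trivially near the identity of $X$ form a $C^*$-simple group. It is then stably finite if $H$ preserves Haar measure, and purely infinite otherwise.
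\end{cor}

Let $k$ be a global field and $S$ a nonempty proper subset of its places. Let $\mathbb A_S$ be the restricted product of the completions $k_v$, $v\in S$, with their normalized absolute values.

\begin{cor}
For every $n\ge1$ and every subgroup $H$ of $GL_n(k)$, the algebra $C_0(\mathbb A_S^n)\rtimes_r(k^n\rtimes H)$ is simple. It is purely infinite if and only if $\prod_{v\in S}|\det a|_v\ne1$ for some $a\in H$.
\end{cor}

\begin{proof}
By strong approximation, $k^n$ is dense in $\mathbb A_S^n$. A matrix that fixes a neighborhood of $0$ in some $k_v^n$ is the identity, so $K$ is trivial. The stated product is the factor by which $a$ scales Haar measure.
\end{proof}

For example, take $k=\Q$, $S=\{2,\infty\}$, $n=1$ and $H=6^{\Z}$. The crossed product is purely infinite, since $|6|_2|6|_\infty=3$. The action is not locally contractive: translations preserve Haar measure, and every other element of $G$ expands one of the two coordinates.

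\section{Lamplighter groups}\label{lamp}

We finish with a variant of the lamplighter examples of \cite{KLQ}. Let $F\ne\{e\}$ be a group, possibly infinite, and let $\Lambda$ be a group of automorphisms of $F$. Put
\[
N=\bigoplus_{i\in\Z}F,\qquad M=\bigoplus_{i\ge0}F,\qquad H=\Bigl(\bigoplus_{i\in\Z}\Lambda\Bigr)\rtimes\Z,
\]
where the copies of $\Lambda$ act coordinatewise and $\Z$ acts by shifts. The action of $G$ on $\Omega$ is faithful, but it is topologically free only when $\Lambda$ is trivial.

\begin{cor}
For this choice of $M$, the algebra $D\rtimes_rG$ is simple if and only if $\Lambda$ is $C^*$-simple, and it is then purely infinite.
\end{cor}

\begin{proof}
The family $\UU$ is the chain of subgroups $\bigoplus_{i\ge j}F$, $j\in\Z$, so Corollary~\ref{standing} applies with $K=\bigoplus_{\Z}\Lambda$. The algebra $C^*_r(K)$ is an infinite minimal tensor power of $C^*_r(\Lambda)$, and so it is simple exactly when $C^*_r(\Lambda)$ is.
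\end{proof}

Take $F=\Z^n$ and $\Lambda=SL_n(\Z)$ with $n\ge2$. For odd $n$ the group $\Lambda$ is $C^*$-simple \cite{BCH}, so the crossed product is simple and purely infinite, although the quotients are infinite and $H$ does not act effectively on $M$. For even $n$ the center of $\Lambda$ is nontrivial, and the crossed product is not simple.

\end{document}
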